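\documentclass[10pt]{amsart}
\usepackage{amssymb, amscd, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{$PD_4$-complexes with low-dimensional fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the $PD_4$-complexes whose fundamental group $\pi$ has
$c.d.\pi\leq2$, with no further condition on $\pi$ or on the orientation
character. The intersection pairing and the second Wu class are complete
invariants, and we find all their values. In particular, each pair $(\pi,w)$
has exactly $2^{\beta_2(\pi;\F)}$ strongly minimal complexes.
We show also that if $c.d.\pi\leq5$ then a $PD_4$-complex is determined by its
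symmetric chain complex. For duality groups of dimension 4 or 5
the quadratic 2-type and the fundamental class in $H_4(\pi;\Z^w)$ suffice,
while for duality groups of higher dimension the obstruction to realizing an
isomorphism of quadratic 2-types ranges over $H_6(\pi;\F)$.
\end{abstract}

\maketitle

A $PD_4$-complex is \emph{strongly minimal} if its equivariant intersection
pairing is zero. Let $\pi$ be a finitely presentable group with one end and
$c.d.\pi=2$, let $w:\pi\to\{\pm1\}$ be a homomorphism and let
$\beta=\beta_2(\pi;\F)$. In Theorem 13 of \cite{Hi09} Hillman showed that the
$k$-invariants of strongly minimal complexes for $(\pi,w)$ fall into at most
$2^\beta$ orbits, provided that a certain cup product is onto and that
$\Z^w\otimes_\pi\Gamma_W(\pi_2)$ has no 2-torsion. In \cite{Hi13} he removed
the first condition and weakened the second. He proposed there that whenever
$c.d.\pi\leq2$ a strongly minimal complex should be determined by $\pi$, $w$ and
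the Wu class $v_2$, and recorded this as known for free groups, surface groups,
the groups $F(r)\rtimes\Z$ and the solvable Baumslag--Solitar groups.
Hambleton, Kreck and Teichner \cite{HKT} have used modified surgery to classify
closed orientable 4-manifolds up to $s$-cobordism, when $\pi$ has geometric
dimension 2 and satisfies hypotheses on its $K$- and $L$-theory.

Our main result (Theorem \ref{main}) confirms Hillman's proposal, and covers all
$PD_4$-complexes with $c.d.\pi\leq2$. Neither technical condition is needed,
$w$ is arbitrary, and $\pi$ may have any number of ends. Every nonsingular
hermitean pairing on a finitely generated projective module occurs. An odd
pairing belongs to exactly one complex, and an even pairing to exactly $2^\beta$,
which are distinguished by $v_2$. The reason that 2-torsion causes no trouble is
that we study the fundamental class rather than the second $k$-invariant.
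The action of the self-equivalences of the Postnikov 2-stage on this class can be
computed outright (Lemma \ref{action}), without first multiplying by 2.

We then go beyond dimension 2. Baues and Bleile \cite{BB} classify
$PD_4$-complexes by chain complexes with a diagonal and an additional invariant
built from Peiffer commutators. They point out that Ranicki's work leaves open
whether the symmetric chain complex determines the homotopy type.
Theorem \ref{sym} shows that it does if $\pi$ has no element of order 2 and
$H_6(\pi;\F)=0$, and so whenever $c.d.\pi\leq5$.

This bears on the question of when the quadratic 2-type of Hambleton and Kreck
\cite{HK} is a complete invariant. Among infinite groups, the question has been
treated for many 3-manifold groups in \cite{HKPR} and for $\Z/p\rtimes\Z$ in
\cite{Pa}. For $PD_4$-groups there are results when the classifying map has degree
1 \cite{KL} or $\pi_2$ is projective \cite{Hi26}. We treat all finitely
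presentable duality groups of dimension at least 4 (Theorems \ref{high} and
\ref{pd4}). In dimensions 4 and 5 every isomorphism of quadratic 2-types between
complexes with the same fundamental class in $H_4(\pi;\Z^w)$ comes from a homotopy
equivalence. In higher dimensions this is so if and only if $H_6(\pi;\F)=0$.

After fixing notation in \S1, we compute the homology of the Postnikov 2-stage in
\S2, and decide which classes are fundamental classes in \S3. This also answers the
questions which follow Theorem 9 of \cite{Hi09}. The classification is completed in
\S4. Sections 5 and 6 concern groups of higher dimension, and depend only on \S1.
In \S7 we give two applications, to 4-manifolds and to 2-knots.

\section{notation and fundamental classes}

Throughout, $\pi$ is finitely presentable, $K=K(\pi,1)$, and $c$ denotes any
classifying map to $K$. The ring $\Lambda=\Z[\pi]$ has the involution
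$\bar g=w(g)g^{-1}$. Modules are left modules, $Hom$ means $Hom_\Lambda$, and
unadorned tensor products are over $\Z$, with the diagonal action. We write
\[
A^\dagger=\overline{Hom(A,\Lambda)},\quad
E^i\Z=\overline{H^i(\pi;\Lambda)},\quad
A_w=\Z^w\otimes_\Lambda A,
\]
and $H_i^w(Y;A)=H_i(Y;\Z^w\otimes A)$, omitting $A$ when it is $\Z$.

A $PD_4$-complex \emph{over $(\pi,w)$} is a based, finitely dominated
$PD_4$-complex $X$ with an identification $\pi_1(X)=\pi$ such that $w_1(X)=w$,
and with a chosen generator $[X]$ of $H_4^w(X)$. An \emph{equivalence} is a based
homotopy equivalence which induces the identity on $\pi$ and preserves this
generator. Homotopy types in the usual sense are the orbits of equivalence classes
under automorphisms of $(\pi,w)$ and change of sign of $[X]$. The intersection
pairing $\lambda_X(x,y)\in\Lambda$, for $x,y\in\pi_2(X)$, is the value on $x$ of the
Poincar\'e dual of $y$.

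Let $\Gamma$ be Whitehead's functor, with universal quadratic function $\gamma$.
There is a natural exact sequence
\begin{equation}\label{gamma}
A\otimes A\xrightarrow{\ s\ }\Gamma(A)\xrightarrow{\ r\ }A/2A\to0,
\end{equation}
where $s(a\otimes a')=\gamma(a+a')-\gamma(a)-\gamma(a')$ and $r\gamma(a)=[a]$.
The map $s$ gives a splitting
$\Gamma(A\oplus A')=\Gamma(A)\oplus\Gamma(A')\oplus(A\otimes A')$.
If $A$ is free abelian then $\Ker(r)=\Sym^2A$, and $\gamma(a)\mapsto a\otimes a$
identifies $\Gamma(A)$ with the symmetric tensors.

Let $B$ be a 2-type with $\pi_1(B)=\pi$ and $\pi_2(B)=\Pi$. Then $H_3(\wt B)=0$ and
$H_4(\wt B)=\Gamma(\Pi)$, where $\gamma(a)$ is the image of $[CP^2]$ under the map
which extends $a:S^2\to\wt B$ \cite{Wh}. Let $j:\Gamma(\Pi)_w\to H_4^w(B)$ be induced
by the covering projection. If $x\in H^2(B;A)$ and $x'\in H^2(B;A')$ restrict to
homomorphisms $\xi$ and $\xi'$ on $\Pi$ then, on pulling back to $CP^2$, we find that
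\begin{equation}\label{cap}
x\cap j\gamma(a)=[\xi(a)\otimes a],\qquad
(x\cup x')\cap j\gamma(a)=[\xi(a)\otimes\xi'(a)].
\end{equation}

All our equivalences come from the following case of Theorem 3.1 of \cite{BB},
which extends a result of \cite{HK}.

\begin{theorem}[Baues--Bleile]\label{bb}
Let $X$ and $Y$ be $PD_4$-complexes over $(\pi,w)$, and let $f:X\to B$ and
$g:Y\to B$ be maps to a $2$-type which induce the identity on $\pi$ and isomorphisms
on $\pi_2$. If $f_*[X]=g_*[Y]$ there is an equivalence $h:X\to Y$ with $gh\simeq f$.
\qed
\end{theorem}

The next construction is also due to Hambleton and Kreck \cite{HK}. Pavlov \cite{Pa}
has used it for infinite groups.

\begin{lemma}\label{attach}
Let $Y=Y_o\cup_\psi e^4$, where $\dim Y_o\leq3$ and the $4$-cell represents a class
$[Y]\in H_4^w(Y)$. Let $f:Y\to B$ be a $3$-connected map to a $2$-type, and let
$a\in\Gamma(\Pi)_w$. Then there are a complex $Y'=Y_o\cup e^4$ with the same
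equivariant chain complex as $Y$ and an extension $f':Y'\to B$ of $f|_{Y_o}$ such
that $f'_*[Y']=f_*[Y]+j(a)$.
\end{lemma}

\begin{proof}
We may regard $(B,Y_o)$ as a 3-connected pair, so that
$H_4(\wt B,\wt Y_o)\cong\pi_4(B,Y_o)\cong\pi_3(Y_o)$. Lift $a$ to $H_4(\wt B)$, let
$a'$ be its image in $\pi_3(Y_o)$, and attach the 4-cell along $\psi+a'$.
The chain complex is unchanged, since $a'$ has image 0 in $H_3(\wt Y_o)$, and $f'$
exists since $\pi_3(B)=0$. The map $H_4^w(B)\to H_4^w(B,Y_o)=\pi_3(Y_o)_w$ is
injective, and sends $f_*[Y]$, $j(a)$ and $f'_*[Y']$ to the classes of $\psi$, $a'$
and $\psi+a'$.
\end{proof}

\section{the postnikov 2-stage when $c.d.\pi\leq2$}

In \S\S2--4 we assume that $c.d.\pi\leq2$, and we let $E=E^2\Z$. Then $\Z$ has a
resolution $0\to P_2\to P_1\to P_0$ by finitely generated projectives, and $E$ is the
cokernel of $P_1^\dagger\to P_2^\dagger$. The following part of Bieri--Eckmann
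duality holds whether or not $\pi$ has one end. It takes the place of the cup product
condition of \cite{Hi09}.

\begin{lemma}\label{dual}
Cap product gives an isomorphism $H_2^w(\pi;A)\cong Hom(E,A)$, natural in $A$.
If $e\in H_2^w(\pi;E)$ corresponds to $id_E$ then
$-\cap e:H^2(\pi;A)\to(A\otimes E)_w$ is an isomorphism, for every $A$.
\end{lemma}

\begin{proof}
Since $(P_i\otimes A)_w=Hom(P_i^\dagger,A)$, the group $H_2^w(\pi;A)$ is the kernel
of $Hom(P_2^\dagger,A)\to Hom(P_1^\dagger,A)$, which is $Hom(E,A)$. The map
$-\cap e$ is an isomorphism for $A=\Lambda$, by the choice of $e$. Its domain and
range are right exact functors of $A$ which commute with direct sums, and so it is
always an isomorphism.
\end{proof}

We shall identify $H_2^w(\pi;A)$ with $Hom(E,A)$. By naturality,
$u\cap\delta=(1\otimes\delta)(u\cap e)$ for $u\in H^2(\pi;A')$ and $\delta:E\to A$.

Let $L(\Pi)=L_\pi(\Pi,2)$ be the generalized Eilenberg--Mac Lane space, with
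characteristic class $\iota\in H^2(L(\Pi);\Pi)$. Maps to $L(\Pi)$ over $K$ are
classified by the pullback of $\iota$. Since $H^3(\pi;\Pi)=0$, every 2-type with
group $\pi$ is of this form. For $t\in H_4^w(L(\Pi))$ let
\[
\rho(t)=c_*(\iota\cap t)\in H_2^w(\pi;\Pi)=Hom(E,\Pi).
\]

\begin{lemma}\label{seq}
There is an exact sequence, natural in $\Pi$,
\[
0\to\Gamma(\Pi)_w\xrightarrow{\ j\ }H_4^w(L(\Pi))\xrightarrow{\ \rho\ }
Hom(E,\Pi)\to0.
\]
\end{lemma}

\begin{proof}
In the spectral sequence $H_p^w(\pi;H_q(K(\Pi,2)))\Rightarrow H^w_{p+q}(L(\Pi))$
the terms with $p>2$, $q=1$ or $q=3$ vanish. The only terms of total degree 4 are
thus $E^2_{0,4}=\Gamma(\Pi)_w$ and $E^2_{2,2}=H_2^w(\pi;\Pi)$, and no differential
affects them. As $\iota$ restricts to $id_\Pi$ on the fibre, cap product with
$\iota$ induces the identity from $E^2_{2,2}$ to the term $E^2_{2,0}$ for
coefficients $\Pi$. Hence $\rho$ is the projection onto $E^2_{2,2}$.
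\end{proof}

For $u\in H^2(\pi;\Pi)$ let $h_u$ be the self-map of $L(\Pi)$ over $K$ with
$h_u^*\iota=\iota+c^*u$. It induces the identity on $\pi$ and on $\Pi$.

\begin{lemma}\label{action}
If $t\in H_4^w(L(\Pi))$ then $h_{u*}t=t+js(u\cap\rho(t))$.
\end{lemma}

\begin{proof}
Let $L=L(\Pi)$ and $L'=L(\Pi\oplus\Pi)$, with characteristic class
$(\iota_1,\iota_2)$. Let $p_1,p_2,\mu:L'\to L$ be induced by the two projections and
by addition. Let $g,g_0:L\to L'$ be classified by $(c^*u,\iota)$ and $(0,\iota)$,
and put $z=g_*t-g_{0*}t$. Then $\mu_*z=h_{u*}t-t$.

We have $p_{2*}z=0$, since $p_2g\simeq p_2g_0$. We also have $p_{1*}z=0$, since
$p_1g$ and $p_1g_0$ factor through $K$, and $H_4^w(K)=0$. By Lemma \ref{seq}, it
follows first that $\rho(z)=0$, and then that $z=j(m)$ with $m$ in the cross term
$(\Pi\otimes\Pi)_w$ of $\Gamma(\Pi\oplus\Pi)_w$. By (\ref{cap}),
\[
m=(\iota_1\cup\iota_2)\cap z=(c^*u\cup\iota)\cap t=u\cap\rho(t).
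\]
Since addition induces $s$ on the cross term, $\mu_*z=js(m)$.
\end{proof}

\section{realizing fundamental classes}

If $N$ is a finitely generated projective module then $Hom(E,N)=H_2^w(\pi;N)=0$, and
so $H_4^w(L(N))=\Gamma(N)_w$. By (\ref{cap}), cap product with $a\in\Gamma(N)_w$
gives a hermitean homomorphism $b(a):N^\dagger\to N$, where
$b(\gamma(x))(\xi)=\overline{\xi(x)}x$. Hillman has shown that $b$ is an isomorphism
from $\Gamma(N)_w$ to the group of hermitean pairings on $N^\dagger$ whenever $\pi$
has no element of order 2. (See \S2 of \cite{Hi13}.)

Given $t\in H_4^w(L(\Pi))$, let $N$ be the cokernel of $\rho(t)$ and let $t_N$ be the
image of $t$ in $H_4^w(L(N))$. (The space $L(N)$ is the reduced 2-type of
\cite{HKT}.) We shall say that $t$ is \emph{unimodular} if $\rho(t)$ is a split
monomorphism, $N$ is finitely generated and projective, and $b(t_N)$ is an
isomorphism.

\begin{lemma}\label{unimod}
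Let $L=L(\Pi)$. If $-\cap t:H^2(L;A)\to H_2^w(L;A)$ is an isomorphism for every $A$
then $t$ is unimodular. If $t$ is unimodular then this map is an isomorphism for
$A=\Lambda$.
\end{lemma}

\begin{proof}
Let $\delta=\rho(t)$. There is a diagram with exact rows
\begin{equation}\label{ladder}
\begin{CD}
0\to H^2(\pi;A)@>c^*>>H^2(L;A)@>>>Hom(\Pi,A)\to0\\
@VV{-\cap\delta}V @VV{-\cap t}V @VV{-\circ\delta}V\\
0\to(A\otimes\Pi)_w@>>>H_2^w(L;A)@>c_*>>Hom(E,A)\to0.
\end{CD}
\end{equation}
To see that it commutes, note that $c_*(c^*u\cap t)=u\cap c_*t=0$. Cap product with
$\iota$ retracts $H_2^w(L;A)$ onto $(A\otimes\Pi)_w$, and sends $c^*u\cap t$ to
$u\cap\delta$. This gives the left square. Every class in $H^2(L;A)$ has the form
$\xi_*\iota+c^*u$ with $\xi\in Hom(\Pi,A)$, and this gives the right square.

By Lemma \ref{dual} the cokernel of the left vertical map is $(A\otimes N)_w$. The
kernel of the right vertical map is $Hom(N,A)$. The connecting homomorphism
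$Hom(N,A)\to(A\otimes N)_w$ of the Snake Lemma is induced by cap product with $t_N$.
Thus the middle map is an isomorphism if and only if the left map is injective, the
right map is onto, and the connecting homomorphism is bijective. This proves the
second assertion.

Suppose that these three conditions hold for all $A$. Taking $A=E$, we see that
$\delta$ has a left inverse. The functor $Hom(N,-)\cong(-\otimes N)_w$ is right exact
and commutes with direct sums, and so $N$ is projective and finitely generated.
Taking $A=\Lambda$, we see that $b(t_N)$ is an isomorphism.
\end{proof}

Let $X$ be a $PD_4$-complex over $(\pi,w)$ and let $\Pi=\pi_2(X)$. Choose
$f:X\to L(\Pi)$ inducing the identity on $\pi$ and $\Pi$. This map is 3-connected,
and so $t=f_*[X]$ is unimodular. By (\ref{ladder}), $\rho(t)$ is the homomorphism
\[
\delta_X:E\to\Pi,\qquad\delta_X(u)=c^*u\cap[X].
\]
Let $N_X$ be its cokernel. Since $E^\dagger=0$ we have $\Pi^\dagger=N_X^\dagger$, and
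the description of the connecting homomorphism shows that $\lambda_X$ is pulled back
from the nonsingular pairing on $N_X$ with adjoint $b(t_N)^{-1}$. We denote this
pairing by $\lambda_X$ also. (The splitting $\Pi\cong E\oplus N_X$ and the
nonsingularity are known from \cite{Hi06}.) In particular, $\lambda_X$ and $t_N$
determine each other.

\begin{theorem}\label{real}
A class $t\in H_4^w(L(\Pi))$ is the image of the fundamental class of a
$PD_4$-complex over $(\pi,w)$ under a $3$-connected map over $K$ if and only if it is
unimodular.
\end{theorem}

\begin{proof}
We have seen that the condition is necessary. Suppose that it holds, and write
$\Pi=E\oplus N$, with $\rho(t)$ the inclusion. Let $M$ be any closed smooth
4-manifold over $(\pi,w)$, with a cell structure having one 4-cell. Then
$\pi_2(M)=E\oplus N_M$, with $\delta_M$ the inclusion.

Let $Y_1$ be the wedge of $M$ with countably many 2-spheres. Then
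$\pi_2(Y_1)=E\oplus N_M\oplus F$, where $F$ is free of infinite rank. By the
Eilenberg swindle $N_M\oplus F\cong N\oplus F'$, with $F'$ free. Form $Y$ by
attaching 3-cells to $Y_1$ along a basis of $F'$, and let $[Y]$ be the image of
$[M]$. Then $\pi_2(Y)=\Pi$. The relative chain complex of $(\wt Y,\wt M)$ is
$F'\to F$. This map is a split monomorphism with cokernel $N$ followed by a split
epimorphism with kernel $N_M$. Hence the relative complex, and therefore also
$C_*(\wt Y)$, is chain homotopy equivalent to a finite projective complex.
Since $H^3(\pi;\Lambda)=0$, the group $H^2(Y_1;\Lambda)$ maps onto
$Hom(\pi_2(Y_1),\Lambda)$, and so onto $Hom(F',\Lambda)=H^3(Y,Y_1;\Lambda)$.
Therefore $H^i(Y;\Lambda)\cong H^i(M;\Lambda)$ for $i\geq3$. Thus
$H^3(Y;\Lambda)=0$, and evaluation on $[Y]$ maps $H^4(Y;\Lambda)$ isomorphically to
$\Z$.

The image $t_0$ of $[Y]$ in $H_4^w(L(\Pi))$ has $\rho(t_0)=\rho(t)$, by naturality,
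and so $t-t_0$ is in the image of $j$. By Lemma \ref{attach} we may reattach the
4-cell to obtain a complex $X$, with the same chain complex, and a 3-connected map
$X\to L(\Pi)$ carrying $[X]$ to $t$. This complex is finitely dominated \cite{Wa66}.

Let $C_*$ be a finite projective complex equivalent to $C_*(\wt X)$, and let $G_*$ be
the mapping cone of $-\cap[X]:C^{4-*}\to C_*$. This map induces isomorphisms on $H_i$
for $i\leq1$, by the above, and for $i=2$, by Lemma \ref{unimod}. Hence $H_i(G_*)=0$
for $i\leq2$, and so $H^i(G_*;\Lambda)=0$ for $i\leq2$. Since the diagonal is
homotopy commutative, $-\cap[X]$ is chain homotopic to its dual, and so
$G_*\simeq G^{5-*}$. Therefore $H_i(G_*)=0$ for $i\geq3$ also, and $X$ is a
$PD_4$-complex.
\end{proof}

The next corollary shows that the finiteness condition in Theorem 9 of \cite{Hi09} is
automatic, and that the complexes constructed there all satisfy Poincar\'e duality.

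\begin{cor}
Suppose that $\pi$ has one end, and that $k\in H^4(L(E);\Gamma(E))$ restricts on the
universal cover to an automorphism of $\Gamma(E)$. Then $k$ is the second
$k$-invariant of a strongly minimal $PD_4$-complex over $(\pi,w)$.
\end{cor}

\begin{proof}
We may assume that the automorphism is the identity, so that $k\cap j(a)=a$ for all
$a$. By Lemma \ref{seq} there is a class $t$ with $\rho(t)=id_E$ and $k\cap t=0$.
Let $f:X\to L(E)$ realize $t$. Then $N_X=0$, and $f^*k=0$ by duality. Identify
$\pi_3(X)$ with $\Gamma(E)$ by the Whitehead sequence. Then $k-k_2(X)$ vanishes both
on $X$ and on the universal cover of $L(E)$. These two restrictions are jointly
injective (see \S3 of \cite{Hi09}), and so $k=k_2(X)$.
\end{proof}

\section{the wu class and the classification}

Let $t\in H_4^w(L(\Pi))$, where $\Pi$ is finitely generated. The function
$x\mapsto x^2\cap t$ is linear on $H^2(L(\Pi);\F)$, and it vanishes on
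$c^*H^2(\pi;\F)$, since $H^4(\pi;\F)=0$. It is therefore a linear function on
$Hom(\Pi,\F)$, that is, an element $\omega(t)$ of $\F\otimes_\Lambda\Pi$.
By (\ref{cap}),
\begin{equation}\label{wu}
\omega(t+j(a))=\omega(t)+r(a).
\end{equation}
If $t$ is the image of $[X]$ we write $\omega_X$ for $\omega(t)$. As an element of
$\F\otimes_\Lambda\Pi\leq H_2(X;\F)$ it is just $v_2(X)\cap[X]$.

\begin{theorem}\label{iso}
Let $X$ and $Y$ be $PD_4$-complexes over $(\pi,w)$, where $c.d.\pi\leq2$. An
isomorphism $\alpha:\pi_2(X)\to\pi_2(Y)$ is induced by an equivalence if and only if
it is an isometry, $\alpha\delta_X=\delta_Y$ and $\alpha(\omega_X)=\omega_Y$.
\end{theorem}

\begin{proof}
The conditions are clearly necessary. If they hold we may use $\alpha$ to identify
both modules with $\Pi=E\oplus N$, so that $\delta_X=\delta_Y$ is the inclusion
$\delta$. Let $t$ and $t'$ be the images of $[X]$ and $[Y]$ in $H_4^w(L(\Pi))$. Since
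$\rho(t)=\rho(t')$ we have $t'-t=j(a)$, where
\[
a=(a_1,a_2,a_3)\in\Gamma(E)_w\oplus(N\otimes E)_w\oplus\Gamma(N)_w.
\]
The intersection pairings agree, so $t_N=t'_N$ and $a_3=0$. By (\ref{wu}) we have
$r(a_1)=0$. The sequence (\ref{gamma}) remains exact on applying $(-)_w$, and so
$a_1\in s((E\otimes E)_w)$. Thus $a\in s((\Pi\otimes E)_w)$. By Lemma \ref{dual} there
is a $u\in H^2(\pi;\Pi)$ with $a=s(u\cap\delta)$. Then $h_{u*}t=t'$, by Lemma
\ref{action}, and Theorem \ref{bb} gives an equivalence which induces $\alpha$.
\end{proof}

Let $\varepsilon_2:\Lambda\to\F$ be the augmentation. A nonsingular hermitean pairing
$\lambda$ on a finitely generated projective module $N$ has a unique
\emph{characteristic element} $\chi_\lambda\in\F\otimes_\Lambda N$ such that
$\varepsilon_2\lambda(\chi_\lambda,y)=\varepsilon_2\lambda(y,y)$ for all $y\in N$.
The pairing is \emph{even} if $\chi_\lambda=0$, and \emph{odd} otherwise. If $\lambda$
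has adjoint $b(a)^{-1}$ then $\chi_\lambda=r(a)$, since
$\varepsilon_2\xi(b(a)\xi)=\varepsilon_2\xi(r(a))$ for all $\xi\in N^\dagger$.
Hence the image of $\omega_X$ in $\F\otimes_\Lambda N_X$ is the characteristic element
of $\lambda_X$.

\begin{theorem}\label{main}
Let $\pi$ be a finitely presentable group with $c.d.\pi\leq2$ and let
$w:\pi\to\{\pm1\}$ be a homomorphism. Let $\lambda$ be a nonsingular $w$-hermitean
pairing on a finitely generated projective $\Z[\pi]$-module $N$, and let
$\mathcal{S}$ be the set of equivalence classes of $PD_4$-complexes $X$ over $(\pi,w)$
with $(N_X,\lambda_X)\cong(N,\lambda)$.
\begin{enumerate}
\item If $\lambda$ is odd then $\mathcal{S}$ has exactly one element.
\item If $\lambda$ is even then each such $X$ has $v_2(X)=c^*v$ for a unique
$v\in H^2(\pi;\F)$, and $X\mapsto v$ is a bijection from $\mathcal{S}$ to
$H^2(\pi;\F)$.
\end{enumerate}
\end{theorem}

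\begin{proof}
Let $\Pi=E\oplus N$. By Lemma \ref{seq} there is a class $t$ with $\rho(t)$ the
inclusion. After adding an element of $j(\Gamma(N)_w)$ we may assume that $b(t_N)$ is
inverse to the adjoint of $\lambda$. After adding an element of $j(\Gamma(E)_w)$ we
may give the component of $\omega(t)$ in $\F\otimes_\Lambda E$ any value $z$, by
(\ref{gamma}) and (\ref{wu}). By Theorem \ref{real} there is a complex $X_z$ with
pairing $\lambda$ and with $\omega=(z,\chi_\lambda)$. By Theorem \ref{iso} every
member of $\mathcal{S}$ is represented by some $X_z$.

Suppose that $\chi_\lambda\neq0$. There is a linear map
$\F\otimes_\Lambda N\to\F\otimes_\Lambda E$ which sends $\chi_\lambda$ to $z$, and it
lifts to a homomorphism $\vartheta:N\to E$, since $N$ is projective. The automorphism
$(x,y)\mapsto(x+\vartheta(y),y)$ of $\Pi$ is an isometry which fixes $E$ and sends
$(0,\chi_\lambda)$ to $(z,\chi_\lambda)$. Hence $X_z$ is equivalent to $X_0$.

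Suppose that $\chi_\lambda=0$. By Lemma \ref{dual}, $z=v\cap e$ for a unique
$v\in H^2(\pi;\F)$. Then $c^*v\cap[X_z]=\omega$, by (\ref{ladder}), and so
$v_2(X_z)=c^*v$. Since $c^*$ is injective in degree 2, the class $v$ is an invariant
of $X_z$.
\end{proof}

\begin{cor}\label{min}
The strongly minimal $PD_4$-complexes over $(\pi,w)$ are classified by their Wu
classes, and there are exactly $2^\beta$ of them. Their homotopy types correspond to
the orbits of $Aut(\pi,w)$ on $H^2(\pi;\F)$.
\end{cor}

\begin{proof}
Take $N=0$, and note that $v$ does not depend on the sign of $[X]$.
\end{proof}

When $\pi$ has one end these $2^\beta$ classes are the orbits of $k$-invariants counted
in Theorem 13 of \cite{Hi09}. The bound given there thus always holds, and is always
attained.

\section{symmetric chain complexes}

We now drop the condition on $c.d.\pi$, and assume only that $\pi$ has no element of
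order 2. Let $T$ generate the group $C_2$ of order 2, and let $W$ be the standard free
$\Z[C_2]$-resolution of $\Z$. For a complex $C_*$ of projective $\Lambda$-modules let
\[
Q^n(C_*)=H_n(Hom_{\Z[C_2]}(W,(C_*\otimes C_*)_w)),
\]
where $T$ transposes the factors. These groups are functors on the chain homotopy
category. The diagonal of a $PD_4$-complex $X$ sends $[X]$ to a class
$\varphi_X\in Q^4(C_*(\wt X))$, and $(C_*(\wt X),\varphi_X)$ is the \emph{symmetric
chain complex} of $X$ \cite{Ra}. An equivalence of two such pairs is a
$\Lambda$-chain homotopy equivalence $f$ which preserves these classes. As $f$ and
$-f$ have the same effect on $Q^4$, we shall require that $f$ induce the identity on
$H_0=\Z$.

We may take $X$ to be a finite-dimensional simplicial set. Let $C=\Z[\wt X]$ be the
free simplicial abelian group, with normalized chain complex $C_*$ and augmentation
$\varepsilon:C\to\Z$, and let $J=\Ker(\varepsilon)$. Functors are applied to
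simplicial modules degreewise, and $H^w_*(\pi;-)$ denotes hyperhomology.

\begin{lemma}\label{Q}
There is a homomorphism $H_n^w(\pi;\Gamma(C))\to Q^n(C_*)$, natural for maps of
simplicial $\Lambda$-modules, which is an isomorphism for $n\geq3$.
\end{lemma}

\begin{proof}
Since $\pi$ has no element of order 2, the group $\pi\times C_2$ acts freely on the
simplices of $\wt X\times\wt X$ which are not on the diagonal. Hence $\Gamma(C)$ is
degreewise free over $\Lambda$, and $\Gamma(C)_w$ is the fixed subgroup $U^T$ of
$U=(C\otimes C)_w$. Moreover there is a degreewise split exact sequence
$0\to C_w\to U\to V\to0$, in which $T$ acts trivially on $C_w$ and $V$ is degreewise
free over $\Z[C_2]$. We pass to normalized chains, keeping the same notation.

The shuffle map $(C_*\otimes C_*)_w\to U$ is natural, equivariant and a homology
isomorphism, and so $Q^n(C_*)=H_n(Hom_{\Z[C_2]}(W,U))$. The homomorphism of the lemma
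is induced by $U^T\to Hom_{\Z[C_2]}(W,U)$. The corresponding map for $V$ is a homology
isomorphism, since $V$ is a bounded complex of projective $\Z[C_2]$-modules. The cone
of the corresponding map for $C_w$ has $n$th homology
$\bigoplus_{k\geq1}H_{n+2k}(X;\F)$, and this is 0 for $n\geq3$.
\end{proof}

We shall use the affine construction of Bousfield and Kan \cite{BK}. Let
$\wt B=\varepsilon^{-1}(1)\subset C$. The stabilizer in $\pi$ of an element of $\wt B$
permutes its support freely and preserves coefficients, and so has order dividing 1.
Thus $\pi$ acts freely, and we put $B=\wt B/\pi$. Translation by a base vertex $x_0$
identifies $\wt B$ with $J$. Hence $\pi_i(\wt B)$ is the reduced homology of $\wt X$,
and the inclusion $\eta:X\to B$ induces isomorphisms on $\pi_1$ and $\pi_2$. Define
$q:\Z[\wt B]\to\Gamma(C)$ by $q([x])=\gamma(x)$, and let
\[
\Phi:H_4^w(B)\to H_4^w(\pi;\Gamma(C))=Q^4(C_*)
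\]
be the induced map. The restriction of $q$ to $\Z[\wt X]$ is the diagonal, and so
$\Phi(\eta_*[X])=\varphi_X$. More generally, equivariant simplicial maps
$\wt Y\to\wt B$ correspond by linear extension to augmentation-preserving simplicial
homomorphisms $f:\Z[\wt Y]\to C$. If $g:Y\to B$ corresponds to $f$ in this way then
\begin{equation}\label{nat}
\Phi(g_*[Y])=f_*\varphi_Y.
\end{equation}

The function $x\mapsto(1-\varepsilon(x))x$ from $C$ to $C/2C$ is quadratic, and takes
values in $J/2J$. It defines a homomorphism $\kappa:\Gamma(C)\to J/2J$, and clearly
$\kappa q=0$.

\begin{lemma}\label{six}
There is an exact sequence
\[
Q^5(C_*)\to H_6(\pi;\F)\to H_4^w(B)\xrightarrow{\ \Phi\ }Q^4(C_*),
\]
and $\Ker(\Phi)$ lies in the image of $H_4(\wt B)$.
\end{lemma}

\begin{proof}
Let $R=\Ker(\kappa)$. We show first that $q:\Z[\wt B]\to R$ induces isomorphisms on
homotopy groups in degrees $\leq5$. For this we may ignore the action of $\pi$, and
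identify $\wt B$ with $J$. Let $M\subset J$ be the free commutative monoid on the
elements $x-x_0$, for $x\neq x_0$ a simplex of $\wt X$. The inclusion is a weak
equivalence \cite{DT}, and hence so is $\Z[M]\to\Z[J]$. Now $\Z[M]$ is the polynomial
ring on the elements $u_x=[x-x_0]-1$, and so $\Z[M]=\bigoplus_{k\geq0}\Sym^kJ$ as a
simplicial ring. Third differences of a quadratic function vanish, so $q$ is zero on
$\Sym^kJ$ for $k\geq3$. On the other summands
\begin{gather*}
q(1)=\gamma(x_0),\qquad q(u_x)=s(x_0\otimes(x-x_0))+\gamma(x-x_0),\\
q(u_xu_y)=s((x-x_0)\otimes(y-x_0)).
\end{gather*}
Thus $q$ maps $\Z\oplus J$ isomorphically onto a complement to $\Gamma(J)$ in
$\Gamma(C)$. It maps $\Sym^2J$ isomorphically onto $R\cap\Gamma(J)$, since $\kappa=r$
on $\Gamma(J)$. Hence $q:\Z[M]\to R$ is the projection onto the first three summands.
As $J$ is 1-connected and degreewise free abelian, $\pi_i(\Sym^kJ)=0$ for $i<2k$, by
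Satz 12.1 of \cite{DP}. This proves the claim, and so $H_4^w(B)\cong H_4^w(\pi;R)$.

The sequence $0\to J/2J\to C/2C\to\F\to0$ gives
$H_5^w(\pi;J/2J)\cong H_6(\pi;\F)$, since $H_i(X;\F)=0$ for $i>4$. The sequence of the
lemma is now part of the long exact sequence of
\[
0\to R\to\Gamma(C)\xrightarrow{\ \kappa\ }J/2J\to0,
\]
by Lemma \ref{Q}. This short exact sequence contains
$0\to\Sym^2J\to\Gamma(J)\to J/2J\to0$, and so the connecting homomorphism factors
through $H_4^w(\pi;\Sym^2J)$. Since $\Sym^2J$ is 3-connected the latter group is
$\pi_4(\Sym^2J)_w$, and it maps to $H_4^w(B)$ through $\pi_4(R)_w=H_4(\wt B)_w$.
\end{proof}

\begin{theorem}\label{sym}
Let $X$ be a $PD_4$-complex over $(\pi,w)$, where $\pi$ has no element of order $2$.
There are at most $|H_6(\pi;\F)|$ equivalence classes of $PD_4$-complexes $Y$ over
$(\pi,w)$ whose symmetric chain complex is equivalent to that of $X$. If
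$H_6(\pi;\F)=0$, and in particular if $c.d.\pi\leq5$, then for each equivalence $f$ of
symmetric chain complexes there is an equivalence $Y\to X$ which induces $H_2(f)$ on
$\pi_2$.
\end{theorem}

\begin{proof}
By the Dold--Kan correspondence, $f:C_*(\wt Y)\to C_*$ comes from an
augmentation-preserving map of simplicial modules. It therefore gives a map
$g:Y\to B$ which induces the identity on $\pi$ and $H_2(f)$ on $\pi_2$.
By (\ref{nat}), the difference $g_*[Y]-\eta_*[X]$ lies in $\Ker(\Phi)$, which is a
quotient of $H_6(\pi;\F)$. If two such complexes give the same difference then
Theorem \ref{bb}, applied to the 2-type of $B$, gives an equivalence between them
which is compatible with their maps on $\pi_2$. Both assertions follow.
\end{proof}

\section{duality groups of higher dimension}

An \emph{isomorphism of quadratic $2$-types} of $PD_4$-complexes over $(\pi,w)$ is an
isometry $\alpha:\pi_2(Y)\to\pi_2(X)$ which carries $k_1(Y)$ to $k_1(X)$. In this
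section we assume that $\pi$ has no element of order 2 and that $E^i\Z=0$ for
$i\leq3$. Let $\Pi=\pi_2(X)$. Then $H_i(\wt X)=0$ for $i>2$, and so the space $B$ of
\S5 is the Postnikov 2-stage of $X$.

We shall work in the derived category of $\Lambda$. Let $V^*$ be the conjugate of
$RHom(V,\Lambda)$, and let $S^i(U,V)$ be the group of morphisms from $U$ to $V^*[i]$.
Transposition of pairings gives $S^i(U,V)\cong S^i(V,U)$. We identify
$H_4((C_*\otimes C_*)_w)$ with the group of morphisms from $(C_*)^*[4]$ to $C_*$.
The image of $\varphi_X$ is the duality isomorphism, and its inverse
$\theta_X\in S^4(C_*,C_*)$ restricts to $\lambda_X$ on $\Pi$.

\begin{lemma}\label{pair}
We have $Q^5(C_*)=0$, and $Q^4(C_*)\to H_4((C_*\otimes C_*)_w)$ is injective.
An element of $S^4(C_*,C_*)$ which restricts to the zero pairing on $\Pi$ is induced
from $S^4(\Z,\Z)=Hom(\Z,E^4\Z)$.
\end{lemma}

\begin{proof}
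The cohomology of $\Z^*$ vanishes in degrees below 4. Hence $S^i(\Z,\Z)=0$ for $i<4$,
$S^4(\Z,\Z)=Hom(\Z,E^4\Z)$, and $S^i(\Z,\Pi[2])\cong S^i(\Pi[2],\Z)=0$ for $i\leq5$.
On applying the triangle $\Pi[2]\to C_*\to\Z$ in each variable we get exact sequences
\[
S^i(\Z,\Z)\to S^i(C_*,C_*)\to S^i(\Pi[2],\Pi[2]),\qquad i\leq4.
\]
The last group is 0 if $i<4$, and is the group of sesquilinear pairings on $\Pi$ if
$i=4$. This proves the final assertion, and shows that $S^i(C_*,C_*)=0$ for $i<4$.
By duality $H_n((C_*\otimes C_*)_w)\cong S^{8-n}(C_*,C_*)$, which is 0 for $n>4$.
The other assertions now follow from the spectral sequence
$H^p(C_2;H_n((C_*\otimes C_*)_w))\Rightarrow Q^{n-p}(C_*)$.
\end{proof}

Consider pairs $(Y,\alpha)$, where $\alpha:\pi_2(Y)\to\pi_2(X)$ is an isomorphism of
quadratic 2-types. Identify $(Y,\alpha)$ with $(Y',\alpha')$ if some equivalence
$h:Y\to Y'$ has $\alpha'\pi_2(h)=\alpha$, and let $\mathcal{M}(X)$ be the resulting
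set.

\begin{theorem}\label{high}
Suppose that $\pi$ has no element of order $2$, that $E^i\Z=0$ for $i\leq3$, and that
$Hom(\Z,E^4\Z)=0$. Then for every $PD_4$-complex $X$ over $(\pi,w)$ there is a
bijection $\mathcal{M}(X)\to H_6(\pi;\F)$, under which $(Y,\alpha)$ has image $0$ if
and only if $\alpha$ is induced by an equivalence.
\end{theorem}

\begin{proof}
By Lemmas \ref{six} and \ref{pair}, $\Ker(\Phi)\cong H_6(\pi;\F)$, and elements of
$S^4(C_*,C_*)$ are determined by their restrictions to $\Pi$.

We show next that $H^2(\pi;\Pi)=0$. A class $u:\Z\to\Pi[2]$ gives an endomorphism
$\hat u:C_*\to\Z\to\Pi[2]\to C_*$. The map $u\mapsto\hat u$ is injective, as there are
no nonzero morphisms $\Pi[3]\to\Pi[2]$ or $C_*\to\Z[-1]$. But $\theta_X\hat u$
restricts to zero on $\Pi$, and so $\hat u=0$.

It follows by obstruction theory that each pair $(Y,\alpha)$ determines a unique based
homotopy class of maps $g:Y\to B$ inducing $id_\pi$ and $\alpha$. The corresponding
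chain map $f:C_*(\wt Y)\to C_*$ is a homology isomorphism. Since $\alpha$ is an
isometry, the inverse of $f_*\varphi_Y$ agrees with $\theta_X$ on $\Pi$, and so equals
$\theta_X$. Hence $f_*\varphi_Y=\varphi_X$ in $Q^4(C_*)$, by Lemma \ref{pair}. Thus
\[
(Y,\alpha)\mapsto g_*[Y]-\eta_*[X]
\]
defines a function from $\mathcal{M}(X)$ to $\Ker(\Phi)$, by (\ref{nat}). It sends
$(X,id)$ to 0, and is injective by Theorem \ref{bb}.

Every element of $\Ker(\Phi)$ has the form $j(a)$, by Lemma \ref{six}. Up to homotopy
$X=X_o\cup e^4$, where $\dim X_o\leq3$ and the 4-cell represents $[X]$. (See Theorem
2.4 of \cite{Wa67} and \S\S2--3 of \cite{BB}.) Lemma \ref{attach} gives a complex $Y$
with the same cellular chain complex, which is therefore finitely dominated, and a
3-connected map $g:Y\to B$ with $g_*[Y]=\eta_*[X]+j(a)$. The corresponding chain map
$f$ is a homology isomorphism, and $f_*\varphi_Y=\varphi_X$, by (\ref{nat}). Hence $Y$
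satisfies Poincar\'e duality and $\pi_2(g)$ is an isomorphism of quadratic 2-types.
Thus the function is onto.
\end{proof}

If $\pi$ is a $PD_4$-group and $w=w_1(\pi)$ then $E^4\Z=\Z$, and the conclusion fails.
Indeed, $K$ has the same quadratic 2-type with either sign of $[K]$. The degree of the
classifying map is the only further invariant.

\begin{theorem}\label{pd4}
Let $\pi$ be a finitely presentable $PD_4$-group and $w=w_1(\pi)$. An isomorphism
$\alpha:\pi_2(Y)\to\pi_2(X)$ of quadratic $2$-types is induced by an equivalence if and
only if $c_*[Y]=c_*[X]$.
\end{theorem}

\begin{proof}
The condition is clearly necessary. Suppose that both classes are $d[K]$. Choose
$g:Y\to B$ inducing $\alpha$, and let $f$ be the corresponding chain equivalence.
Let $\varphi=\varphi_X$ and $\varphi'=f_*\varphi_Y$. By Lemma \ref{pair} we may treat
these as morphisms, with inverses $\theta$ and $\theta'$. Let $P_*=C_*(\wt K)$, and
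write $c:C_*\to P_*$ for the chain map induced by the classifying map. Then
$c\varphi c^*=c\varphi'c^*=d\varphi_K$.

Since $\theta_K$ generates $S^4(\Z,\Z)$, Lemma \ref{pair} gives
$\theta'-\theta=mc^*\theta_Kc$ for some integer $m$. Hence
\begin{equation}\label{diff}
\varphi-\varphi'=m\varphi c^*\theta_Kc\varphi'.
\end{equation}
Composing with $c$ and $c^*$ gives $md^2=0$. If $d\neq0$ then $\varphi=\varphi'$, and
we may apply Theorem \ref{sym}.

Suppose that $d=0$, and let $\sigma=\varphi c^*\theta_K:P_*\to C_*$. Then $c\sigma=0$,
and so $c\varphi'=c\varphi$, by (\ref{diff}). Since $\varphi$, $\varphi'$ and
$\varphi_K$ are symmetric, we have
\[
\varphi'c^*=\varphi c^*=\sigma\varphi_K,\qquad
c\varphi'=c\varphi=\varphi_K\sigma^*,\qquad
\varphi-\varphi'=m\sigma\varphi_K\sigma^*=m\sigma_*\varphi_K.
\]

We claim that $m$ is even. Let $\kappa_*:Q^4(C_*)\to H_4(X;\F)$ be induced by
$\kappa:\Gamma(C)\to C/2C$. It vanishes on the image of $\Phi$, and so on $\varphi$ and
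$\varphi'$. Represent $\sigma$ by a simplicial homomorphism $\Z[\wt K]\to C$. Then
$\varepsilon\sigma=0$, and so $\kappa\gamma(\sigma x)\equiv\sigma x$ mod 2 for each
simplex $x$ of $\wt K$. Therefore $\kappa_*\sigma_*\varphi_K$ is the reduction of
$\sigma_*[K]$. By the definition of $\sigma$ we have $\sigma_*[K]=c^*1\cap[X]=[X]$,
which is nonzero mod 2. Hence $m=2k$ for some $k$.

Let $f'=1+k\sigma c$. This induces the identity on the homology of $C_*$, and
\[
f'_*\varphi'=\varphi'+k\sigma c\varphi'+k\varphi'c^*\sigma^*
+k^2\sigma(c\varphi'c^*)\sigma^*=\varphi'+2k\sigma\varphi_K\sigma^*=\varphi.
\]
We may now apply Theorem \ref{sym} to $f'f$.
\end{proof}

\begin{cor}
Let $\pi$ be a finitely presentable duality group of dimension $n\geq4$, and let $w$ be
arbitrary. Then $H_6(\pi;\F)=0$ if and only if every isomorphism of quadratic $2$-types
between $PD_4$-complexes over $(\pi,w)$ with the same class in $H_4^w(\pi)$ is induced
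by an equivalence. In particular, this holds if $n=4$ or $5$.
\end{cor}

\begin{proof}
If $Hom(\Z,E^4\Z)=0$ this follows from Theorem \ref{high}, since $c_*j=0$. Otherwise
$n=4$, and the torsion-free module $D=E^4\Z$ contains a copy of the trivial module
$\Z$. We use an argument of Farrell \cite{Fa}. The ring $\mathbb{Q}[\pi]$ has global
dimension at most 4, and so $Ext^4_{\mathbb{Q}[\pi]}(-,\mathbb{Q}[\pi])$ carries the
inclusion $\mathbb{Q}\to\mathbb{Q}\otimes D$ to an epimorphism. The dual of a finite
resolution of $\Z$ resolves $D$, and so this is an epimorphism of vector spaces
$\mathbb{Q}\to\mathbb{Q}\otimes D$. Thus $D$ has rank 1, and $\pi$ acts trivially on
it. As $D$ is a finitely generated module, $D\cong\Z$. Hence $\pi$ is a $PD_4$-group
and $w=w_1(\pi)$, and Theorem \ref{pd4} applies.
\end{proof}

For example, if $\pi=\Z^n$ with $n\geq5$ then $\mathcal{M}(X)$ has $2^{\binom n6}$
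elements. The proof of Theorem \ref{high} shows that each $\alpha$ is induced by an
equivalence of symmetric chain complexes, and so the last assertion of Theorem
\ref{sym} fails for $\pi=\Z^6$. Note that Theorem \ref{high} counts pairs
$(Y,\alpha)$. The equivalence classes of the complexes $Y$ themselves are the orbits
of the automorphisms of the quadratic 2-type on $\mathcal{M}(X)$, and we have not
determined this action. Can two distinct elements of $\mathcal{M}(X)$ both be
represented by closed manifolds?

\section{applications to 4-manifolds and 2-knots}

We return to groups of dimension 2.

\begin{cor}
If there is a finite $2$-dimensional $K(\pi,1)$-complex then every strongly minimal
$PD_4$-complex with group $\pi$ is homotopy equivalent to a closed smooth $4$-manifold.
\end{cor}

\begin{proof}
Let $V\simeq K$ be a 5-dimensional handlebody with one handle for each cell of $K$ and
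with $w_1(V)=w$. Changing the framing of a 2-handle changes a cocycle for $w_2(V)$ on
that cell alone, and so $w_2(V)$ may be prescribed. The manifold $M=\partial V$ has
group $\pi$, and $v_2(M)=c^*(w_2(V)+w^2)$. Since $H_2(V;\Lambda)=0$, duality shows that
$H^2(V;\Lambda)\to H^2(M;\Lambda)$ is onto, and so $N_M=0$. By Corollary \ref{min}
these manifolds represent all the strongly minimal complexes over $(\pi,w)$.
\end{proof}

\begin{cor}
If the group $\pi$ of a $2$-knot has $c.d.\pi\leq2$ then $\pi$ determines the homotopy
type of the closed $4$-manifold $M$ obtained by surgery on the knot. Every
automorphism of $\pi$ is induced by self-homotopy equivalences of $M$ of degree $1$ and
of degree $-1$.
\end{cor}

\begin{proof}
We have $H_1(\pi;\Z)\cong\Z$ and $H_2(\pi;\Z)=0$. Hence $H^2(\pi;\F)=0$ and
$\chi(M)=0=2\chi(\pi)$. When $c.d.\pi\leq2$ the equality $\chi(M)=2\chi(\pi)$ is
equivalent to strong minimality, by Theorem 13 of \cite{Hi06}. By Corollary \ref{min}
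there is just one strongly minimal complex over $(\pi,1)$, and $M$ represents it for
every choice of orientation and of identification $\pi_1(M)=\pi$.
\end{proof}

\begin{thebibliography}{HKPR}

\bibitem[BB]{BB} H.-J. Baues and B. Bleile, Poincar\'e duality complexes in dimension
four, Algebr. Geom. Topol. 8 (2008), 2355--2389.

\bibitem[BK]{BK} A. K. Bousfield and D. M. Kan, \emph{Homotopy Limits, Completions and
Localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem[DP]{DP} A. Dold and D. Puppe, Homologie nicht-additiver Funktoren.
Anwendungen, Ann. Inst. Fourier 11 (1961), 201--312.

\bibitem[DT]{DT} A. Dold and R. Thom, Quasifaserungen und unendliche symmetrische
Produkte, Ann. of Math. 67 (1958), 239--281.

\bibitem[Fa]{Fa} F. T. Farrell, Poincar\'e duality and groups of type (FP),
Comment. Math. Helv. 50 (1975), 187--195.

\bibitem[HK]{HK} I. Hambleton and M. Kreck, On the classification of topological
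4-manifolds with finite fundamental group, Math. Ann. 280 (1988), 85--104.

\bibitem[HKT]{HKT} I. Hambleton, M. Kreck and P. Teichner, Topological 4-manifolds with
geometrically two-dimensional fundamental groups, J. Topol. Anal. 1 (2009), 123--151.

\bibitem[Hi06]{Hi06} J. A. Hillman, $PD_4$-complexes with strongly minimal models,
Topology Appl. 153 (2006), 2413--2424.

\bibitem[Hi09]{Hi09} J. A. Hillman, Strongly minimal $PD_4$-complexes,
Topology Appl. 156 (2009), 1565--1577. (We follow the numbering of the arXiv preprint.)

\bibitem[Hi13]{Hi13} J. A. Hillman, $PD_4$-complexes and 2-dimensional duality groups,
arXiv:1303.5486.

\bibitem[Hi26]{Hi26} J. A. Hillman, $PD_4$-complexes with $\pi_2$ a projective
$\Z[\pi_1]$-module, arXiv:2606.29356.

\bibitem[HKPR]{HKPR} J. A. Hillman, D. Kasprowski, M. Powell and A. Ray, Homotopy
classification of 4-manifolds with 3-manifold fundamental group, arXiv:2508.07504.

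\bibitem[KL]{KL} D. Kasprowski and M. Land, Topological 4-manifolds with 4-dimensional
fundamental group, arXiv:2007.03399.

\bibitem[Pa]{Pa} K. V. Pavlov, Homotopy classification of 4-manifolds with fundamental
group $\Z/p\rtimes\Z$, arXiv:2608.03245.

\bibitem[Ra]{Ra} A. Ranicki, The algebraic theory of surgery I, II,
Proc. London Math. Soc. 40 (1980), 87--192 and 193--283.

\bibitem[Wa66]{Wa66} C. T. C. Wall, Finiteness conditions for CW complexes II,
Proc. Roy. Soc. Ser. A 295 (1966), 129--139.

\bibitem[Wa67]{Wa67} C. T. C. Wall, Poincar\'e complexes I,
Ann. of Math. 86 (1967), 213--245.

\bibitem[Wh]{Wh} J. H. C. Whitehead, A certain exact sequence,
Ann. of Math. 52 (1950), 51--110.

\end{thebibliography}

\end{document}
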